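\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\M{\mathcal M}
\def\Base{\mathbb A}
\def\Core{\mathcal C}
\def\OO{\mathcal O}
\def\pp{\mathfrak p}
\def\eu{\mathsf{eu}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lct}{lct}

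\title[Core multiplicities and scaling dimensions]{Core multiplicities and scaling dimensions\\ for integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study singular fibers of algebraic integrable systems with a contracting $\mathbb G_m$-action, such as Hitchin systems.
We prove that the multiplicity of any component of the core is at most the product of the scaling dimensions, with equality exactly when the component is fixed pointwise.
In particular, the moduli space of stable bundles is the unique component of largest multiplicity in the global nilpotent cone.
We also show that scaling dimensions in rank $n$ never exceed $12n$, which is the correct order of growth.
As a consequence, the analogue in rank $n$ of Kodaira's bound $6$ on multiplicities is $n!$ up to an exponential factor, and equals $96$, $1296$ and $155520$ for $n=2,3,4$.
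\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $\theta=(H_1,\ldots,H_n):\M\to\Base=\C^n$ be a projective Lagrangian fibration, where $\M$ is smooth or has symplectic singularities.
Suppose that $\T=\mathbb G_m$ acts on $\M$, so that the symplectic form has weight $k>0$ and the functions $H_i$ have weights $0<e_1\le\ldots\le e_n$.
We call such $\theta$ a \textit{graded integrable system} of rank $n$.
The ratios $\Delta_i=e_i/k$ are its \textit{scaling dimensions}, and the fiber $\Core=\theta^{-1}(0)$ is its \textit{core}.
We write $m_\Lambda$ for the multiplicity in $\Core$ of an irreducible component $\Lambda$.

For smooth surfaces, these numbers can be read off from Kodaira's list:
\[
\begin{array}{|c||c|c|c|c|c|c|c|c|}
\hline
\Core & \mathrm I_0 & \mathrm{II} & \mathrm{III} & \mathrm{IV} & \mathrm I_0^* & \mathrm{IV}^* & \mathrm{III}^* & \mathrm{II}^*\\ \hline
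\Delta_1 & 1 & 6/5 & 4/3 & 3/2 & 2 & 3 & 4 & 6\\ \hline
\max m_\Lambda & 1&1&1&1&2&3&4&6\\ \hline
\end{array}
\]
Thus $m_\Lambda\le\Delta_1\le 6$.
There is no such list in higher rank, and the two inequalities have been studied separately.

The main example of a core is the global nilpotent cone in the moduli of stable Higgs bundles.
Its multiplicities are known for bundles of rank two~\cite{Hit19}.
Hausel--Hitchin~\cite{HH22} expressed them as ratios of $\T$-weights for the components which contain a very stable point, and Bai--Fang~\cite{BF26} proved that in the coprime case no component is reduced.
Little else is known about the remaining, \textit{wobbly} components.
Minets--\v{Z}ivanovi\'c~\cite{MZ26} computed all multiplicities for Hilbert schemes of points on the surfaces above, and found that they need not be monotone along $\T$-orbits.

Scaling dimensions were mostly studied in physics, where they are the dimensions of Coulomb branch operators of $\mathcal N=2$ superconformal theories.
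Caorsi--Cecotti~\cite{CC18} and Argyres--Martone~\cite{AM18} found that the numerator $N$ of any $\Delta_i$ satisfies $\varphi(N)\le 2n$, where $\varphi$ is Euler's function.
This gives
\begin{equation}\label{eq:old}
\Delta_n\le (2e^\gamma+o(1))\,n\log\log n,
\end{equation}
which to our knowledge is the best general bound.
On the other hand, Hilbert schemes only reach $\Delta_n=6n$.
We are led to three problems:
\begin{enumerate}[label={(\roman*)}]
\item Which component of a given core has the largest multiplicity?\label{q:mult}
\item How fast can scaling dimensions grow with the rank?\label{q:dim}
\item What replaces Kodaira's bound $m_\Lambda\le 6$ in rank $n$?\label{q:kod}
\end{enumerate}

\subsection{Core multiplicities}
Our first result is a sharp bound, which makes no distinction between very stable and wobbly components.

\begin{thmintro}[Theorem~\ref{thm:mult}]\label{thmA}
Every irreducible component $\Lambda$ of the core satisfies
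\[
m_\Lambda\le\Delta_1\Delta_2\cdots\Delta_n.
\]
Equality holds if and only if $\T$ fixes $\Lambda$ pointwise, and there is at most one such component.
\end{thmintro}

A pointwise fixed component exists whenever $\M$ is smooth and $k=1$, so problem~\ref{q:mult} is solved for all such systems.
For instance, consider stable Higgs bundles of rank $r$ and degree prime to $r$ on a curve of genus $g>1$.
Every component of the global nilpotent cone other than the moduli of stable bundles has multiplicity
\[
m_\Lambda<\prod_{i=2}^r i^{(2i-1)(g-1)}.
\]
The proof compares two estimates for the order of vanishing of the symplectic form along a divisor over $\Lambda$.
One comes from the $\T$-action, and the other from the fact that $\Lambda$ is Lagrangian.

\subsection{Scaling dimensions}
The answer to problem~\ref{q:dim} is that the growth is linear.

\begin{thmintro}[Theorem~\ref{thm:linear}, Corollary~\ref{cor:lct}]\label{thmB}
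Every graded integrable system of rank $n$ satisfies $\Delta_n\le 12n$, and $\Delta_n\le(10+o(1))n$ as $n\to\infty$.
The log canonical threshold of the core is at least $1/12$ in every rank.
\end{thmintro}

The starting point is the dimension formula of Caorsi--Cecotti, which we prove in a form valid for arbitrarily singular fibers (Proposition~\ref{prop:galois}).
It says that one scaling dimension forces many others to be present.
A dimension much larger than $n$ must have many small prime factors in its numerator.
We show by a sieve argument that it then forces a dimension of comparable size with few small prime factors, which is impossible.

\subsection{Kodaira's bound in higher rank}
Let $M(n)$ be the largest multiplicity of a component of a fiber of a graded integrable system of rank $n$.

\begin{thmintro}[Theorems~\ref{thm:growth} and~\ref{thm:small}]\label{thmC}
We have $6^n\,n!\le M(n)\le(12n)^n$ for all $n$, where the lower bound is attained by a smooth system.
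Furthermore,
\[
M(1)=6,\qquad M(2)=96,\qquad M(3)=1296,\qquad M(4)=155520.
\]
\end{thmintro}

This solves problem~\ref{q:kod} for $n\le4$, and up to an exponential factor in general.
We do not determine $M(n)$ for $n\ge5$, nor the optimal constant in Theorem~\ref{thmB}; see Conjecture~\ref{conj} for what we expect.

\subsection{Organization}
Section~\ref{sec:systems} contains the definitions, the main examples, and two basic facts about graded integrable systems.
We prove Theorem~\ref{thmA} in Section~\ref{sec:mult}, and Theorem~\ref{thmB} in Section~\ref{sec:dim}.
The two are combined in Section~\ref{sec:extremal}, which ends with a conjecture.

\section{Graded integrable systems}\label{sec:systems}
In this section, we fix the setup and recall what we need about the core and about the cohomology of the structure sheaf.
All varieties are complex.

\subsection{Definition and examples}
A tensor $\beta$ on a $\T$-variety has \textit{weight} $w$ if $t^*\beta=t^w\beta$ for all $t\in\T$.
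A normal variety has \textit{symplectic singularities} if its smooth locus carries a symplectic form which extends to a regular form on a resolution.
Such singularities are rational and Gorenstein~\cite[Prop.~1.3]{Bea00}.

\begin{de}\label{de:system}
A \textit{graded integrable system} of rank $n$ is a morphism $\theta=(H_1,\ldots,H_n):\M\to\Base=\C^n$, where:
\begin{enumerate}
\item $(\M,\omega)$ is an irreducible variety of dimension $2n$ with symplectic singularities;
\item $\T$ acts on $\M$, the form $\omega$ has weight $k>0$, and the $H_i$ have weights $0<e_1\le\ldots\le e_n$;
\item $\theta$ is projective and surjective with connected fibers, and the $H_i$ Poisson commute.
\end{enumerate}
We put $\Delta_i\coloneqq e_i/k$ and $\Core\coloneqq\theta^{-1}(0)$.
The \textit{multiplicity} $m_\Lambda$ of an irreducible component $\Lambda\subset\Core$ is the length of the local ring of $\Core$ at the generic point of $\Lambda$.
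\end{de}

Up to the conditions on singularities, projectivity and connectedness, this is the notion of integrable system used in~\cite[Sec.~2.1]{MZ26}.

\begin{ex}
The Hitchin map on the moduli of stable Higgs bundles of rank $r$ and degree prime to $r$, on a curve of genus $g>1$, is a smooth graded integrable system with $k=1$.
The scaling dimension $1$ occurs $g$ times, and each $2\le i\le r$ occurs $(2i-1)(g-1)$ times.
\end{ex}

\begin{ex}\label{ex:refl}
Let $K$ be $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$, and $E=\C/\OO_K$.
Let $G\subset GL_n(\OO_K)$ be a finite complex reflection group.
Then
\[
\theta:(T^*E^n)/G\to\C^n/G\simeq\C^n
\]
is a graded integrable system with $k=1$, by~\cite[Prop.~2.4]{Bea00}.
Its scaling dimensions are the degrees of $G$.
The core is supported on the image of the zero section, which $\T$ fixes pointwise.
We will use the following groups from the Shephard--Todd list~\cite{ST54}:
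\[
\begin{array}{|c||c|c|c|}
\hline
G & G(6,1,n) & G_8 & G_{32}\\ \hline
K & \Q(\sqrt{-3}) & \Q(\sqrt{-1}) & \Q(\sqrt{-3})\\ \hline
\text{Degrees} & 6,12,\ldots,6n & 8,12 & 12,18,24,30\\ \hline
\end{array}
\]
\end{ex}

\begin{ex}\label{ex:Hilb}
Let $K=\Q(\sqrt{-3})$, and let $S\to\C$ be the minimal resolution of $(T^*E)/\mu_6$; its core has type $\mathrm{II}^*$.
Then $\Hilb^nS\to\Sym^n\C$ is a smooth graded integrable system with scaling dimensions $6,12,\ldots,6n$.
The surface $S$ contains a pointwise fixed $\mathbb P^1$, and so the core has a pointwise fixed component $\Hilb^n\mathbb P^1\simeq\mathbb P^n$.
All multiplicities of this system are computed in~\cite[Sec.~4]{MZ26}.
\end{ex}

\subsection{The Liouville form}
Let $Y\to\M$ be the functorial resolution, and $f:Y\to\Base$ the induced map.
The resolution is projective, $\T$-equivariant, and an isomorphism over the smooth locus of $\M$.
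Vector fields on this locus extend to $Y$ by~\cite[Cor.~4.7]{GKK10}.
In particular, $Y$ carries the generator $\eu$ of the $\T$-action, and vector fields $\xi_i$ of weight $e_i-k$ with $\iota_{\xi_i}\omega=dH_i$.
The fields $\xi_i$ annihilate all $H_j$.

The \textit{Liouville form} $\alpha\coloneqq\iota_\eu\omega$ is regular on $Y$ and has weight $k$.
We have
\begin{equation}\label{eq:liouville}
d\alpha=k\omega,\qquad \alpha(\eu)=0,\qquad \alpha(\xi_i)=-e_iH_i.
\end{equation}
The next lemma is well known when $\M$ is smooth.

\begin{lm}\label{lm:core}
Every irreducible component $\Lambda\subset\Core$ has dimension $n$, meets the smooth locus of $\M$, and is Lagrangian there.
The map $\theta$ is flat.
\end{lm}
\begin{proof}
Regular $1$-forms on smooth projective varieties are closed.
By~\eqref{eq:liouville}, the form $\omega$ therefore pulls back to zero on any smooth projective variety mapping to $Y$.
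Hence a projective subvariety of $\M$ which meets the smooth locus is isotropic.
The same argument works for any $\T$-variety with symplectic singularities whose form has nonzero weight.

By Kaledin~\cite[Th.~2.3, 2.5]{Kal06}, $\M$ has finitely many symplectic leaves, the open leaf is the smooth locus, and the normalized closure of each leaf has symplectic singularities.
The leaves are $\T$-stable, and their forms have weight $k$.
Let $S$ be the leaf containing the generic point of $\Lambda$.
Applying the first paragraph to the normalization of $\overline S$, we get $\dim\Lambda\le\frac12\dim S\le n$.
As $\Core$ is cut out by $n$ equations, $\dim\Lambda\ge n$.
So $S$ is the open leaf, and $\Lambda$ is Lagrangian.

The closure of each $\T$-orbit in $\Base$ contains $0$, so all fibers have dimension $n$ by semicontinuity.
Since $\M$ is Cohen--Macaulay, $\theta$ is flat.
\end{proof}

\subsection{Cohomology of the structure sheaf}
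Choose a $\T$-equivariant ample line bundle on $Y$, and let $c\in H^1(Y,\Omega^1_Y)$ be its first Chern class.
The classes
\[
\eta_j\coloneqq\iota_{\xi_j}c\in H^1(Y,\OO_Y)
\]
have weight $e_j-k$.
The following is a version of Matsushita's theorem~\cite{Mat05}.
We include a proof, since our $\M$ is neither smooth nor compact.

\begin{prop}\label{prop:matsushita}
The classes $\eta_1,\ldots,\eta_n$ form a basis of the $\C[\Base]$-module $H^1(Y,\OO_Y)$.
\end{prop}
\begin{proof}
Let $A$ be a general fiber of $f$.
The forms $dH_j$ are independent at each point of $A$, and hence so are the fields $\xi_j$.
Thus $A$ has trivial tangent bundle, and is an abelian variety.
Contraction with an ample class is an isomorphism $H^0(A,T_A)\to H^1(A,\OO_A)$.
So the $\eta_j$ restrict to a basis of $H^1(A,\OO_A)$, and their product restricts to a nonzero element of $H^n(A,\OO_A)$.

The variety $\M$ has rational singularities, and $\omega^n$ trivializes its canonical sheaf.
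Therefore multiplication by $\omega^n$ identifies $H^i(Y,\OO_Y)$ with $H^i(Y,\Omega_Y^{2n})$.
These modules are torsion-free by Koll\'ar's theorem~\cite[Th.~2.1]{Kol86}.
Composing with the trace map $R^nf_*\Omega^{2n}_Y\to\Omega^n_\Base$ and dividing by $dH_1\wedge\ldots\wedge dH_n$, we get a $\C[\Base]$-linear map
\[
\tau:H^n(Y,\OO_Y)\to\C[\Base],
\]
which is generically an isomorphism.
The polynomial $\tau(\eta_1\cdots\eta_n)$ is nonzero and has weight $\sum_j(e_j-k)+nk-\sum_je_j=0$.
It is thus a nonzero constant.

Over the generic point of $\Base$, any $x\in H^1(Y,\OO_Y)$ can be written as $\sum_jg_j\eta_j$ with $g_j\in\C(\Base)$.
Then
\[
g_j=\pm\,\tau\Big(x\prod_{i\ne j}\eta_i\Big)\big/\,\tau(\eta_1\cdots\eta_n)
\]
is a polynomial.
As there is no torsion, the equality $x=\sum_jg_j\eta_j$ holds over all of $\Base$.
\end{proof}

\section{Core multiplicities}\label{sec:mult}
In this section, we estimate the order of $\omega$ along divisors over the core, and deduce Theorem~\ref{thmA}.

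\subsection{Logarithmic orders}
Let $\pi:W\to\M$ be a dominant generically finite morphism from a smooth variety, and $D\subset W$ a prime divisor with $\pi(D)\subset\Core$.
We call $D$ a \textit{divisor over the core}.
All computations below take place at the generic point of $D$, where we choose a local equation $z$.

For a nonzero rational $p$-form $\beta$ on $\M$, let $v(\beta)$ be the largest integer such that
\[
z^{-v(\beta)}\pi^*\beta\in\Omega^p_W(\log D).
\]
On functions, $v$ is the valuation defined by $D$; for an ideal $J$ we write $v(J)$ for the minimum of $v$ on $J$.
When $\pi$ is birational, $v(\omega^n)$ is the log discrepancy of $D$.
Suppose that we replace $W$ by a generically finite cover, and $D$ by a divisor above it with ramification index $r$.
The sheaf of logarithmic forms pulls back to the sheaf of logarithmic forms, so all numbers $v(\beta)$ get multiplied by $r$.
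We put
\[
\delta(v)\coloneqq\min_i\frac{v(H_i)}{\Delta_i}>0.
\]

\begin{lm}\label{lm:lower}
For any divisor over the core, we have $v(\omega)\ge\delta(v)$.
\end{lm}
\begin{proof}
Let the minimum defining $\delta(v)$ be attained at $i$.
Passing to a cover, we can assume that $\pi^*H_i=s^{e_i}$ for a rational function $s$ on $W$.
Then $s^k$ vanishes to order $\delta(v)$ along $D$.
Consider the rational map
\[
\psi:W\dashrightarrow Y,\qquad \psi(w)=s(w)^{-1}\cdot\pi(w).
\]
By the choice of $i$, the functions $\psi^*H_j=s^{-e_j}\pi^*H_j$ have no pole along $D$.
Since $f$ is proper, $\psi$ is regular at the generic point of $D$.

The form $\alpha$ has weight $k$ and vanishes on $\eu$, so $\pi^*\alpha=s^k\psi^*\alpha$.
Differentiating and using~\eqref{eq:liouville}, we obtain
\begin{equation}\label{eq:rescale}
\pi^*\omega=s^k\Big(\frac{ds}{s}\wedge\psi^*\alpha+\psi^*\omega\Big).
\end{equation}
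The form in brackets has at most a logarithmic pole along $D$.
\end{proof}

Fix an irreducible component $\Lambda\subset\Core$.
Let $\OO$ be the local ring of $\M$ at the generic point of $\Lambda$, and $\pp$ its maximal ideal.
By Lemma~\ref{lm:core}, $\OO$ is regular of dimension $n$.

\begin{lm}\label{lm:exact}
If $D$ dominates $\Lambda$, then $v(\omega)=v(\pp)$.
\end{lm}
\begin{proof}
Choose generators $y_1,\ldots,y_n$ of $\pp$, and elements $x_1,\ldots,x_n\in\OO$ which restrict to a transcendence basis of $\C(\Lambda)$.
Write
\[
\omega=\sum_{i<j}a_{ij}\,dx_i\wedge dx_j+\sum_{i,j}b_{ij}\,dy_i\wedge dx_j+\sum_{i<j}c_{ij}\,dy_i\wedge dy_j
\]
with coefficients in $\OO$.
Since $\Lambda$ is Lagrangian, all $a_{ij}$ lie in $\pp$, and the matrix $(b_{ij})$ is invertible.

Let $\mu=v(\pp)\ge1$.
We have $\pi^*y_i=z^\mu u_i$, where the $u_i$ are regular and do not all vanish on $D$.
After pulling back to $W$ and dividing by $z^\mu$, the first and the third sum become regular.
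The second sum acquires a logarithmic pole with residue
\[
\mu\sum_{i,j}b_{ij}u_i\,dx_j\big|_D .
\]
As $D$ dominates $\Lambda$, the forms $dx_j|_D$ are linearly independent over $\C(D)$.
So the residue is nonzero, and $v(\omega)=\mu$.
\end{proof}

\subsection{The largest multiplicity}
We recall some facts about a $\pp$-primary ideal $J\subset\OO$, see~\cite[Ch.~10, 11]{HS06}.
An element $h$ lies in the integral closure $\overline J$ if and only if $v(h)\ge v(J)$ for all \textit{Rees valuations} $v$ of $J$, that is, for the components of the divisor defined by $J$ on its normalized blow-up.
The Hilbert--Samuel multiplicity satisfies $e(J)=e(\overline J)$, and it equals the length of $\OO/J$ when $J$ has $n$ generators.
Finally, Rees's theorem says that if $J'\subset J$ are $\pp$-primary and $e(J')=e(J)$, then $\overline{J'}=\overline J$.

\begin{thm}\label{thm:mult}
We have $m_\Lambda\le\Delta_1\cdots\Delta_n$.
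Equality holds if and only if $\T$ fixes $\Lambda$ pointwise, and there is at most one such component.
\end{thm}
\begin{proof}
Choose an integer $a>0$ such that all $a/\Delta_i$ are integers, and let
\[
J=\big(H_1^{a/\Delta_1},\ldots,H_n^{a/\Delta_n}\big)\subset\OO.
\]
Every Rees valuation $v$ of $J$ comes from a divisor dominating $\Lambda$.
Lemmas~\ref{lm:lower} and~\ref{lm:exact} give $v(\pp^a)\ge a\delta(v)=v(J)$, and so $\pp^a\subset\overline J$.
Since the $H_i$ form a regular sequence in $\OO$, we get
\begin{equation}\label{eq:samuel}
m_\Lambda\prod_i\frac a{\Delta_i}=e(J)\le e(\pp^a)=a^n.
\end{equation}
This is the required inequality.

Suppose that $\T$ fixes $\Lambda$ pointwise.
The form $\omega$ identifies $\pp/\pp^2$ with the generic tangent space of $\Lambda$, so $\pp^j/\pp^{j+1}$ is of pure weight $jk$.
Hence $H_i$ vanishes to order exactly $\Delta_i$ along $\Lambda$.
Thus $J\subset\pp^a$, and~\eqref{eq:samuel} is an equality.
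Moreover, all normal weights are positive, so the attracting set of the generic part of $\Lambda$ is dense in $\M$.
Therefore $\Lambda$ is the closure of the image of the rational map $x\mapsto\lim_{t\to0}t\cdot x$, which proves uniqueness.

Conversely, suppose that~\eqref{eq:samuel} is an equality.
By Rees's theorem, $J$ and $\pp^a$ have the same integral closure.
Remove the singular loci of $\M$ and $\Lambda$, and let $W_0$ be the blow-up along $\Lambda$, with exceptional divisor $D_0$ and order function $v_0$.
Then
\[
\delta(v_0)=1,\qquad v_0(\omega^n)=n.
\]
Let the minimum defining $\delta(v_0)$ be attained at $i$.
Let $W$ be the smooth locus of an irreducible component of the normalization of
\[
\{(w,s)\in W_0\times\C: s^{e_i}=H_i(w)\},
\]
and $D\subset W$ a prime divisor above $D_0$.
Giving $s$ weight $1$, we obtain a $\T$-action on $W$.
It preserves $D$, and the map $\psi$ from the proof of Lemma~\ref{lm:lower} is $\T$-invariant.

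The image of $\psi$ lies in the hypersurface $H_i=1$, so $\psi^*\omega^n=0$.
Taking the $n$-th power of~\eqref{eq:rescale}, we get
\[
s^{-nk}\pi^*\omega^n=n\,\frac{ds}s\wedge\psi^*(\alpha\wedge\omega^{n-1}).
\]
Since $v(\omega^n)=n\delta(v)$, the left-hand side generates $\Omega_W^{2n}(\log D)$.
Taking residues, we see that $\psi^*(\alpha\wedge\omega^{n-1})$ restricts to a nonzero form of top degree on $D$.
Hence $\psi|_D$ is generically finite onto its image.
As it is $\T$-invariant, $\T$ acts trivially on $D$, and therefore on $\Lambda$.
\end{proof}

\begin{rmk}
Let $\M$ be smooth and $k=1$.
At the fixed component whose attracting set is open, all tangent weights are non-negative, and $\omega$ pairs weight $w$ with weight $1-w$.
So this fixed component has dimension $n$, and the bound is attained.
\end{rmk}

\begin{cor}\label{cor:all-fibers}
Every irreducible component of every fiber of $\theta$ has multiplicity at most $\Delta_1\cdots\Delta_n$.
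\end{cor}
\begin{proof}
Let $\Lambda'\subset\theta^{-1}(b)$ have multiplicity $m$.
Pull $\theta$ back along the map $\C\to\Base$, $t\mapsto t\cdot b$.
By Lemma~\ref{lm:core}, we get a flat projective family with special fiber $\Core$, which is trivial over $\T$.
The closure of $\T\times\Lambda'$ is a component of the total space of multiplicity $m$, and it meets the special fiber.
Intersecting the fundamental cycle of the total space with $t=0$, we find that $[\Core]$ is at least $m$ times a nonzero effective cycle.
So $m\le m_\Lambda$ for some $\Lambda$.
\end{proof}

\section{Scaling dimensions}\label{sec:dim}
In this section, we establish an arithmetic constraint on the tuple of scaling dimensions, and use it to prove Theorem~\ref{thmB}.

\subsection{Galois conjugates}
When the fiber over the $i$-th coordinate axis is smooth, the next statement is contained in the dimension formula of Caorsi--Cecotti~\cite{CC18}, who also discuss singular axes.
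As they point out, it generalizes a part of Springer's theory of regular elements~\cite{Spr74}.
Our proof makes no assumption on the fiber.

\begin{prop}\label{prop:galois}
Write $\Delta_i=N/q$ in lowest terms.
For every integer $u$ prime to $N$, there exists $j$ such that $q(\Delta_j-1)$ is an integer and
\[
q(\Delta_j-1)\equiv\pm u\pmod N.
\]
In particular, $\varphi(N)\le2n$.
\end{prop}
\begin{proof}
Let $b\in\Base$ be the point with $H_i=1$ and $H_j=0$ for $j\ne i$.
It is fixed by the element $g=\exp(2\pi\sqrt{-1}/e_i)\in\T$.
Note that $g^k$ is a primitive $N$-th root of unity, and
\begin{equation}\label{eq:eigen}
g^{e_j-k}=\exp\big(2\pi\sqrt{-1}\,q(\Delta_j-1)/N\big).
\end{equation}
Let $Z=f^{-1}(b)_{\mathrm{red}}$, and let $\nu:F\to Z$ be a $g$-equivariant resolution, so that $F$ is a disjoint union of smooth projective varieties.
Define
\[
V\coloneqq\operatorname{im}\big(\nu^*:H^1(Z,\Q)\to H^1(F,\Q)\big).
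\]
This is a $g$-stable Hodge substructure of weight one.
Let $F_1$ be a resolution of $(F\times_ZF)_{\mathrm{red}}$, with projections $p_1,p_2$ to $F$.
By~\cite[Prop.~8.2.5]{Del74} and strictness of the weight filtration, we have
\begin{equation}\label{eq:descent}
V=\ker\big(p_1^*-p_2^*:H^1(F,\Q)\to H^1(F_1,\Q)\big).
\end{equation}

We first show that $g^k$ is an eigenvalue of $g^*$ on $V_\C$.
The form $\nu^*\alpha$ is regular on $F$, and $g^*$ multiplies it by $g^k$.
It is pulled back from $Y$, so its class lies in $V_\C$ by~\eqref{eq:descent}.
The field $\xi_i$ is tangent to $Z$, and $\alpha(\xi_i)=-e_i$ on $Z$ by~\eqref{eq:liouville}.
Hence $\nu^*\alpha$ is a nonzero form, and it has a nonzero class.
As $V$ is defined over $\Q$, it follows that every primitive $N$-th root of unity is an eigenvalue of $g^*$ on $V_\C$.

Next, we bound the set of eigenvalues.
The space $V^{0,1}$ is isomorphic to the image of $H^1(Z,\C)$ in $H^1(F,\OO_F)$.
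By proper base change, this map factors as
\[
H^1(Z,\C)=(R^1f_*\C)_b\to(R^1f_*\OO_Y^{\mathrm{an}})_b\to H^1(F,\OO_F).
\]
By Proposition~\ref{prop:matsushita} and relative GAGA, the middle term is generated by the $\eta_j$ over $\OO^{\mathrm{an}}_{\Base,b}$.
Functions on the base are constant on $F$, so $V^{0,1}$ embeds into the linear span of the classes $\eta_j|_F$.
Thus every eigenvalue of $g^*$ on $V_\C=V^{0,1}\oplus\overline{V^{0,1}}$ has the form $g^{\pm(e_j-k)}$.
Comparing with~\eqref{eq:eigen} proves both claims.
\end{proof}

\subsection{A sieve lemma}
For integers $N\ge q\ge1$, define
\[
\Phi(N,q)\coloneqq\max_u\ \min\{\varphi(q+u),\ \varphi(q+N-u)\},
\]
where $u$ runs over the integers in $[N/3,2N/3]$ prime to $N$.
We put $\Phi(N,q)=0$ if there are none.
In this subsection, $p$ always denotes a prime.

\begin{lm}\label{lm:sieve}
We have $\Phi(N,q)\ge N/6$ for $N\ge2.2\cdot10^8$.
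Moreover, $\Phi(N,q)\ge(1/5-o(1))N$ as $N\to\infty$, uniformly in $q$.
\end{lm}
\begin{proof}
Assume that $N\ge2.2\cdot10^8$.
Fix an integer $y\ge7$, and an interval $I\subset[N/3,2N/3]$ of length $\ell N$.
Let $Q=\prod_{p\le y}p$.
By the Chinese remainder theorem, there is a class $u_0$ modulo $Q$ such that
\begin{itemize}
\item $u_0$ is odd;
\item $u_0\not\equiv0,\ q+N$ modulo $3$;
\item $u_0\not\equiv0,\ -q,\ q+N$ modulo each $p$ with $5\le p\le y$.
\end{itemize}
Let $P$ be the set of primes $p>y$ dividing $N$.
Let $U$ be the set of integers $u\in I$ with $u\equiv u_0\pmod Q$ and no prime factor in $P$.
All elements of $U$ are prime to $N$.
Put
\[
X=\frac{\ell N}Q\prod_{p\in P}\Big(1-\frac1p\Big),\qquad R=2^{|P|}.
\]
By inclusion--exclusion, $|U|\ge X-R$.
In the same way, any residue class modulo a prime $p>y$ contains at most $X/(p-1)+R$ elements of $U$.

We have $2p/(p-1)\le p^{1/4}$ for $p\ge23$.
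For $p=11,13,17,19$ the ratios of the two sides exceed $1$, and their product is less than $3/2$.
Therefore
\begin{equation}\label{eq:XR}
\frac XR=\frac{\ell N}Q\prod_{p\in P}\frac{p-1}{2p}\ge\frac{2\ell}{3Q}N^{3/4}.
\end{equation}

For $u\in U$, consider the quantity
\[
\sigma(u)=\sum_{p>y,\ p\mid q+u}\frac1p+\sum_{p>y,\ p\mid q+N-u}\frac1p.
\]
The only primes $p\le y$ which can divide $q+u$ are $2$ and $3$, and the only one which can divide $q+N-u$ is $2$.
Hence, provided that $\sigma(u)\le1$,
\begin{equation}\label{eq:phi}
\varphi(q+u)\ge\frac{1-\sigma(u)}3\,u,\qquad \varphi(q+N-u)\ge\frac{1-\sigma(u)}2\,(N-u).
\end{equation}
We now average over $U$.
Let
\[
s_y=\sum_{p>y}\frac1{p(p-1)}\le\frac1y,\qquad S=\sum_{y<p\le2N}\frac1p\le\log\log2N.
\]
The last inequality follows from the estimate $\sum_{p\le x}1/p<\log\log x+0.262+1/\log^2x$, see~\cite[(3.20)]{RS62}.
Exchanging the order of summation gives $\sum_{u\in U}\sigma(u)\le2(s_yX+SR)$.
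So whenever $X>R$, there exists $u\in U$ with
\begin{equation}\label{eq:sigma}
\sigma(u)\le\frac{2(s_yX+SR)}{X-R}.
\end{equation}

For the second claim, take $I=[3N/5,(3/5+\ell)N]$ with $\ell$ small.
For fixed $y$ and $\ell$, the inequalities~\eqref{eq:XR} and~\eqref{eq:sigma} give $\sigma(u)\le2/y+o(1)$.
It remains to apply~\eqref{eq:phi}, and to let $y\to\infty$ and $\ell\to0$.

For the first claim, take $y=7$ and $I=[4N/7,13N/21]$, so that $Q=210$ and $\ell=1/21$.
Summing the inequality $\frac1{m(m-1)}\le\frac1{2m-3}-\frac1{2m+1}$ over odd $m\ge11$, and then discarding $m=15$, we get $s_7\le\frac1{19}-\frac1{210}<\frac1{20}$.
By~\eqref{eq:XR},
\[
\frac XR\ge\frac{N^{3/4}}{6615}\ge80\log\log2N+5.
\]
Indeed, at $N=2.2\cdot10^8$ the middle term exceeds $270$ and the last term is less than $245$, and their ratio increases with $N$.
Thus $X\ge(80S+5)R$, and~\eqref{eq:sigma} gives $\sigma(u)\le1/8$.
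By~\eqref{eq:phi},
\[
\varphi(q+u)\ge\frac7{24}\cdot\frac{4N}7=\frac N6,\qquad \varphi(q+N-u)\ge\frac7{16}\cdot\frac{8N}{21}=\frac N6.\qedhere
\]
\end{proof}

\subsection{The linear bound}
\begin{thm}\label{thm:linear}
Every graded integrable system of rank $n$ satisfies $\Delta_n\le12n$.
For each $\varepsilon>0$, every system of sufficiently large rank satisfies $\Delta_n\le(10+\varepsilon)n$.
\end{thm}
\begin{proof}
Write $\Delta_n=N/q$ in lowest terms.
We can assume that $\Delta_n>10n$, and we claim that
\begin{equation}\label{eq:key}
\Phi(N,q)\le2nq.
\end{equation}
Let $u\in[N/3,2N/3]$ be prime to $N$.
By Proposition~\ref{prop:galois}, there exists $j$ such that the integer $w=q(\Delta_j-1)$ is congruent to $\pm u$ modulo $N$.
Since $0<\Delta_j\le\Delta_n$, we have $-N/3<-q<w<N$.
So $w$ is equal to $u$ or to $N-u$.
The numerator of $\Delta_j=(q+w)/q$ is $(q+w)/d$ for some divisor $d$ of $q$.
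Applying Proposition~\ref{prop:galois} a second time, now to $\Delta_j$, we get
\[
\varphi(q+w)\le d\,\varphi\Big(\frac{q+w}d\Big)\le2nq.
\]
This proves~\eqref{eq:key}.

Suppose that $\Delta_n>12n$.
Then $N>12n\ge6\varphi(N)$.
As $\prod_{p\le19}p/(p-1)<6$, the number $N$ has at least nine distinct prime factors, and so $N\ge2\cdot3\cdot5\cdots23>2.2\cdot10^8$.
Lemma~\ref{lm:sieve} and~\eqref{eq:key} now give $N/6\le2nq$, a contradiction.

For the second claim, note that $N>10n$ tends to infinity with $n$.
Lemma~\ref{lm:sieve} and~\eqref{eq:key} then give $(1/5-o(1))\Delta_n\le2n$.
\end{proof}

\begin{rmk}
The theorem is a statement about the order of growth.
As the proof shows, the inequality $\varphi(N)\le2n$ behind~\eqref{eq:old} already implies $\Delta_n\le12n$ for $n\le10^7$.
The system attached to $G_{32}$ shows that the constant $12$ cannot be lowered below $15/2$, and Example~\ref{ex:Hilb} shows that $10$ cannot be lowered below $6$.
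\end{rmk}

Linear growth is exactly what is needed for the following bound, which is independent of the rank.

\begin{cor}\label{cor:lct}
The log canonical threshold of the core satisfies $\lct(\M,\Core)\ge n/\Delta_n\ge1/12$.
\end{cor}
\begin{proof}
The threshold is the infimum of $v(\omega^n)/\min_iv(H_i)$ over all divisors over the core.
By Lemma~\ref{lm:lower},
\[
v(\omega^n)\ge n\,v(\omega)\ge n\,\delta(v)\ge\frac n{\Delta_n}\min_iv(H_i).\qedhere
\]
\end{proof}

\section{Extremal systems}\label{sec:extremal}
In this section, we study the largest multiplicity $M(n)$ of a component of a fiber in rank $n$.

\subsection{Order of growth}
\begin{thm}\label{thm:growth}
We have $6^n\,n!\le M(n)\le(12n)^n\le(12e)^n\,n!$.
The lower bound is attained by a smooth system.
\end{thm}
\begin{proof}
The upper bound follows from Corollary~\ref{cor:all-fibers} and Theorem~\ref{thm:linear}.
By Theorem~\ref{thm:mult}, the component $\mathbb P^n$ in Example~\ref{ex:Hilb} has multiplicity $6^n\,n!$; this value is also a special case of the formula in~\cite[Sec.~4]{MZ26}.
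\end{proof}

\subsection{Small rank}
Suppose that an integer $N$ is a scaling dimension.
By Proposition~\ref{prop:galois}, for each $u$ prime to $N$ some scaling dimension is an integer congruent to $1+u$ or $1-u$ modulo $N$.
For $u=\pm1$ we can take $N$ itself.
The other pairs of residues are listed in Table~\ref{table}, for the values of $N$ that we need.

\begin{table}[ht]
\[
\begin{array}{|c|l|}
\hline
N&\text{Pairs}\\ \hline
10&\{4,8\}\\ \hline
12&\{6,8\}\\ \hline
14&\{4,12\},\ \{6,10\}\\ \hline
18&\{6,14\},\ \{8,12\}\\ \hline
\end{array}
\qquad
\begin{array}{|c|l|}
\hline
N&\text{Pairs}\\ \hline
20&\{4,18\},\ \{8,14\},\ \{10,12\}\\ \hline
24&\{6,20\},\ \{8,18\},\ \{12,14\}\\ \hline
30&\{8,24\},\ \{12,20\},\ \{14,18\}\\ \hline
\end{array}
\]
\caption{Each pair must contain the residue of a scaling dimension}
\label{table}
\end{table}

\begin{thm}\label{thm:small}
We have $M(1)=6$, $M(2)=96$, $M(3)=1296$ and $M(4)=155520$.
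\end{thm}
\begin{proof}
By Theorem~\ref{thm:mult}, these values are attained in Example~\ref{ex:refl} for the groups $G(6,1,1)$, $G_8$, $G(6,1,3)$ and $G_{32}$ respectively.
By Corollary~\ref{cor:all-fibers}, it remains to show that $\Pi=\Delta_1\cdots\Delta_n$ cannot be larger.

The inequality $\varphi(N)\le2n$ bounds the numerators by $6$, $12$, $18$, $30$ for $n=1,2,3,4$.
This settles the case $n=1$.
For $n=2,3,4$, a larger value of $\Pi$ forces $\Delta_n$ to exceed $9$, $10$, $19$ respectively.
This is more than half of the bound on the numerator, so $\Delta_n$ is an integer.

Let $n=2$.
Then $\Delta_2\in\{10,12\}$, and Table~\ref{table} gives $\Delta_1\le8$.
So $\Pi\le96$.

Let $n=3$, so that $\Delta_3\in\{12,14,18\}$.
If $\Delta_3=12$, then $\Pi\le8\cdot12\cdot12<1296$.
In the other two cases, the row $N=\Delta_3$ leaves only the following tuples with $\Pi>1296$:
\[
(10,12,14),\qquad(8,14,18),\qquad(12,14,18).
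\]
The first misses the pair $\{6,8\}$ modulo $12$, and the other two miss $\{6,10\}$ modulo $14$.

Let $n=4$, so that $\Delta_4\in\{20,24,30\}$.
In the first two cases, Table~\ref{table} gives $\Pi\le14\cdot18\cdot20\cdot24<155520$.
For $\Delta_4=30$, it leaves only the following tuples with $\Pi>155520$:
\[
(14,20,24,30),\qquad(18,20,24,30).
\]
The first misses $\{8,18\}$ modulo $24$, and the second misses $\{8,14\}$ modulo $20$.
\end{proof}

\subsection{A conjecture}
The extremal systems that we found in ranks $2$ and $4$ are singular and come from exceptional reflection groups.
The group $G_{34}$ similarly gives $M(6)>6^6\cdot6!$.
We expect that apart from such accidents, Hilbert schemes are extremal.

\begin{con}\label{conj}
If $\M$ is smooth, or if $n$ is sufficiently large, then $\Delta_n\le6n$ and $\Delta_1\cdots\Delta_n\le6^n\,n!$.
\end{con}

Proposition~\ref{prop:galois} alone does not decide even the next case.
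The tuple $(14,18,20,24,30)$ satisfies all its conditions and has product greater than $6^5\cdot5!$, and we do not know whether it occurs.

\end{document}
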